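# Traces of energy forms on fractals: a sharp criterion, and all regular subsets of planar carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hino and Kumagai showed that, under a list of sufficient conditions, the trace of a self-similar Dirichlet form on a self-similar subset is a Besov space. We give a necessary and sufficient condition. It applies to every Ahlfors regular subset $L$ and every $p\in(1,\infty)$, with no self-similarity, Harnack inequality or hypothesis on the complement of $L$. The trace is $B^\beta_{p,p}(L)$ exactly when the trace exponent $\beta$ is strictly below an intrinsic critical exponent of $L$. We then prove that on every planar generalized Sierpiński carpet this condition holds for every Ahlfors regular subset of lower dimension with $\beta>0$.

## 1. Introduction

### 1.1 Setting

Fix $1<p<\infty$. Let $(X,\mathsf d)$ be a compact metric space of diameter $1$, with a measure $\mu$ satisfying $\mu(B(x,r))\asymp r^{d_f}$ for $0<r\le1$. Balls are open, and $f_B$ is the $\mu$-mean of $f$ on $B$.

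Let $\mathcal F\subset L^p(\mu)$ be a linear space containing the constants. Each $f\in\mathcal F$ has a finite Borel *energy measure* $\Gamma_f$, and $\mathcal E(f)=\Gamma_f(X)$. Fix $d_w>0$ and put $\tau=d_f-d_w$. A *cutoff* for $B(x,r)$ is a $[0,1]$-valued function equal to $1$ on $B(x,r)$ and to $0$ off $B(x,2r)$. We assume the following.

* **(E1)** For each Borel set $U$, the map $f\mapsto\Gamma_f(U)^{1/p}$ is a seminorm. The norm $(\|f\|_p^p+\mathcal E(f))^{1/p}$ on $\mathcal F$ is complete.
* **(E2)** If $f$ is constant on an open set $U$, then $\Gamma_f(U)=0$. If $\eta$ is $1$-Lipschitz, then $\eta\circ f\in\mathcal F$ and $\Gamma_{\eta\circ f}\le\Gamma_f$.
* **(PI)** $\int_{B(x,r)}|f-f_{B(x,r)}|^p\,d\mu\le Cr^{d_w}\Gamma_f(B(x,Ar))$ for all $f,x,r$, where $A\ge1$ is fixed.
* **(Cap)** Every ball $B(x,r)$ has a cutoff $\phi\in\mathcal F\cap C(X)$ with $\mathcal E(\phi)\le Cr^\tau$.

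We call the functions in (Cap) *ordinary cutoffs*.

For $p=2$ these hypotheses hold for strongly local regular Dirichlet forms with two-sided sub-Gaussian heat kernel bounds [GHL]. This includes all the examples in [HK, §5]. For every $p$ they hold for the self-similar $p$-energy on the standard carpet [MS, Theorems 1.1, 1.2, 1.5] and on all generalized Sierpiński carpets [Mu, §4].

Let $L\subset X$ be closed and *$d$-regular*: it carries a measure $\nu$ with $\nu(B(x,r))\asymp r^d$ for $x\in L$ and $0<r\le1$. As in [HK, (A7)], assume
$$\beta:=\frac{d_w-d_f+d}{p}=\frac{d-\tau}{p}>0 .$$
Call $s$ *dyadic* if $s=2^{-n}$ with $n\ge0$. For $u\in L^p(\nu)$ and $\sigma>0$, set
$$I_s(u)=s^{-d}\iint_{\mathsf d(x,y)<s}|u(x)-u(y)|^p\,d\nu(x)\,d\nu(y),\qquad [u]_\sigma^p=\sum_{s\text{ dyadic}}s^{-\sigma p}I_s(u).$$
The Besov space $B^\sigma_{p,p}(L)$ has norm $\|u\|_p+[u]_\sigma$. Replacing the sum by a supremum gives $B^\sigma_{p,\infty}(L)$. These are the spaces $\Lambda^\sigma_{p,q}(L)$ of [HK]. The trace is
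$$\operatorname{Tr}f(x)=\lim_{r\to0}f_{B(x,r)},\qquad x\in L.$$

### 1.2 Previous results

The identity $\operatorname{Tr}\mathcal F=B^\beta_{p,p}(L)$ is classical for regular subsets of Euclidean space [JW]. It extends to first-order Sobolev spaces on metric spaces [SS]. In those settings $d_w=p$ and $\beta<1$.

On fractals, Jonsson [J] proved it for an edge of the Sierpiński gasket. Hino and Kumagai [HK] treated $p=2$ and self-similar $L\subset X$, under hypotheses (A1)–(A8), (B1)–(B4) and (C1)–(C2). They identified the trace with the closure of the continuous functions in $B^\beta_{2,2}(L)$. They also showed that the identity fails for the diagonal of the Vicsek set.

Later work covers cell boundaries in unconstrained carpets [CQ]. The most general results I know are those of Kajino–Murugan [KM] and Cao–Chen [CC], where $p=2$ and $L$ is the boundary of a uniform domain. All these results give sufficient conditions.

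### 1.3 New results

Say that $L$ satisfies $\mathrm{Cut}(\sigma)$ if every ball of $L$ of radius $r\le 1$ has a measurable cutoff $u:L\to[0,1]$ with $[u]_\sigma^p\le Cr^{d-\sigma p}$. Define
$$\beta_p^*(L)=\sup\{\sigma>0:\ \mathrm{Cut}(\sigma)\text{ holds}\}.$$
This number depends only on $p$ and the metric space $L$. It does not involve $X$ or $\mathcal E$.

For any closed $L\subset X$, write $N_r=N_r(L)=\{x:\mathsf d(x,L)<r\}$. Call $L$ **energy-thin** if there is $C_0$ with the following property. For each $\varepsilon>0$ there is $\delta\in(0,1)$ such that every ball $B(x,r)\subset X$ with $r\le 1$ has a cutoff $\phi\in\mathcal F\cap C(X)$ satisfying
$$\mathcal E(\phi)\le C_0r^\tau,\qquad\Gamma_\phi(N_{\delta r})\le\varepsilon r^\tau.\tag{1.1}$$

**Theorem A.** *Let $L$ be $d$-regular with $\beta>0$. Then $\operatorname{Tr}f$ exists $\nu$-a.e. for every $f\in\mathcal F$, and*
$$B^\beta_{p,p}(L)\subset\operatorname{Tr}\mathcal F\subset B^\beta_{p,\infty}(L),\qquad\beta\le\beta^*_p(L).$$
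*There is a bounded linear map $\operatorname{Ext}:B^\beta_{p,p}(L)\to\mathcal F$ that preserves continuity and satisfies $\operatorname{Tr}\operatorname{Ext}u=u$. The following are equivalent.*

* (a) $\operatorname{Tr}\mathcal F=B^\beta_{p,p}(L)$.
* (b) *$L$ satisfies $\mathrm{Cut}(\beta)$.*
* (c) $\beta<\beta_p^*(L)$.
* (d) *$L$ is energy-thin.*

*When they hold, $\operatorname{Tr}:\mathcal F\to B^\beta_{p,p}(L)$ is bounded, and continuous functions are dense in $B^\beta_{p,p}(L)$.*

The Vicsek diagonal is a borderline case, with $\beta=\beta_2^*=1$. The next theorem shows that the borderline never occurs for lower-dimensional subsets of planar carpets. A set is *porous* if, for some $\kappa\in(0,1)$, every ball of radius $r\le1$ contains a ball of radius $\kappa r$ that misses the set.

**Theorem B.** *Let $X$ be a planar generalized Sierpiński carpet with $1<p<\infty$, or a Sierpiński gasket of any dimension with its standard Dirichlet form ($p=2$). Then every closed porous subset of $X$ is energy-thin. Consequently*
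$$\operatorname{Tr}\mathcal F=B^\beta_{p,p}(L)\quad\text{for every closed $d$-regular $L\subset X$ with } d_f-d_w<d<d_f.$$

For example, take the $8^k$ maps of level $k$ that define the standard carpet. Delete one whose cell avoids the outer boundary, and let $L$ be the attractor of the rest. Then $X\setminus L$ has infinitely many components, and $\beta>1$ for $p=2$ and large $k$. Theorem B applies to $L$.

**Corollary C.** *In (1)–(3), $L$ is regular with $\beta>0$.*

1. *If $\beta<1$, then (a) holds.*
2. *Closed subsets and finite unions of energy-thin sets are energy-thin. So (a) holds whenever $L$ is covered by finitely many sets satisfying (a).*
3. *In a generalized Sierpiński carpet of any dimension, (a) holds for every $p$ if $L$ lies in a finite union of faces of cells.*
4. *If $\mathcal F$ is reflexive, no energy measure charges an energy-thin set.*

Thus the conclusion of [HK] now holds without self-similarity, for all $p$, with no closure taken, and under a condition that is also necessary. The abstract axioms of [HK] are not formally comparable with ours. The papers [KM, CC] also treat non-regular measures and jump kernels, which we do not. Whether Theorem B holds for carpets in dimension at least $3$ is left open.

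## 2. Preliminaries

All radii are bounded by a fixed constant, and we take $A$ to be a power of $2$. By (E1) and (E2), functions that differ by a constant on an open set have the same energy measure there. Also
$$\Gamma_{f\vee g}+\Gamma_{f\wedge g}\le C(\Gamma_f+\Gamma_g).$$
The same bound holds for $\Gamma_{fg}$ when $0\le f,g\le1$, because $4fg=(f+g)^2-(f-g)^2$.

**Remark 2.1.** To verify $\mathrm{Cut}(\sigma)$ or energy-thinness, it suffices to treat a geometric sequence of radii tending to $0$. It also suffices to find functions vanishing off $B(x,\Lambda r)$, for a fixed $\Lambda$. Indeed, cover a given ball by boundedly many smaller balls and take the maximum of their functions.

**Lemma 2.2.** *Suppose the balls $B(x,r)$ of $L$ have cutoffs $u$, in the relaxed sense of Remark 2.1, with $I_s(u)\le Cr^d(s/r)^{\sigma p}$ for dyadic $s\le r$. Then $\mathrm{Cut}(\sigma')$ holds for $0<\sigma'<\sigma$.*

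*Proof.* For $s>r$ use $I_s(u)\le C\|u\|_p^p\le Cr^d$. Then sum two geometric series. ∎

In particular $\mathrm{Cut}(\sigma)$ implies $\mathrm{Cut}(\sigma')$ for $\sigma'<\sigma$. Lipschitz cutoffs show that $\beta_p^*(L)\ge1$.

### Partitions of unity

Let $V=\{v_1,v_2,\dots\}$ be a maximal $r$-separated subset of a closed set $Y$. Let $\phi_v\in\mathcal F\cap C(X)$ be cutoffs for the balls $B(v,2r)$, and put
$$\psi_{v_i}=\Big(\phi_{v_i}-\max_{j<i}\phi_{v_j}\Big)^+ ,$$
where the empty maximum is $0$. Then $\psi_v$ vanishes off $B(v,4r)$, and $\sum\psi_v=\max\phi_v$. This sum equals $1$ on $\bigcup_v B(v,2r)\supset N_r(Y)$. Only the boundedly many $v_j$ within $8r$ of $v_i$ affect $\psi_{v_i}$.

If $g=\sum c_v\psi_v$, then $g=c_v+\sum_{v'}(c_{v'}-c_v)\psi_{v'}$ on $B(v,2r)$. Hence, for every Borel set $U$,
$$\Gamma_g(U\cap B(v,2r))\le C\max_{\mathsf d(v,v')<6r}|c_v-c_{v'}|^p\ \max_{v'}\Gamma_{\phi_{v'}}(U).\tag{2.1}$$

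### The trace

Put $M_rf(x)=f_{B(x,r)}$ and $D_r(u)=r^{-\beta p}I_r(u)$. Let $\omega_f(x,r)$ be the $\mu$-mean of $|f-f_{B(x,r)}|^p$ on $B(x,r)$, and set
$$a_r(f)=r^{-\beta p}\int_L\omega_f(x,r)\,d\nu(x).$$
Both $a_r^{1/p}$ and $D_r^{1/p}$ are seminorms. If $B(y,s)\subset B(x,r)$ and $s\asymp r$, then
$$|f_{B(y,s)}-f_{B(x,r)}|^p+\omega_f(y,s)\le C\omega_f(x,r).\tag{2.2}$$
By (PI) and Fubini's theorem,
$$a_r(f)\le C\,\Gamma_f(N_{Ar}),\qquad a_r(f)\le Cr^{-d_w}\int_{N_r}|f|^p\,d\mu.\tag{2.3}$$

**Lemma 2.3.** *The limit $\operatorname{Tr}f$ exists $\nu$-a.e., and $\operatorname{Tr}:\mathcal F\to L^p(\nu)$ is bounded. Moreover,*
$$\|\operatorname{Tr}f-M_rf\|^p_{L^p(\nu)}\le Cr^{\beta p}\,\Gamma_f(N_{Ar}),\tag{2.4}$$
$$D_r(\operatorname{Tr}f)^{1/p}\le C\sum_{j\ge-1}2^{-j\beta}a_{2^{-j}r}(f)^{1/p}\le C\,\Gamma_f(N_{2Ar})^{1/p}.\tag{2.5}$$

*Proof.* By (2.2), the $L^p(\nu)$ norm of $\sup_{r/2\le s\le r}|M_sf-M_rf|$ is at most $Cr^\beta a_r(f)^{1/p}$. By (2.3) and $\beta>0$, these bounds are summable over the radii $2^{-j}r$. So the limit exists, and
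$$\|\operatorname{Tr}f-M_rf\|_p\le Cr^\beta\sum_{j\ge0}2^{-j\beta}a_{2^{-j}r}(f)^{1/p}.$$
This gives (2.4), and the case $r=1$ gives boundedness. For (2.5), use in addition $D_r(u)\le Cr^{-\beta p}\|u\|_p^p$ and $D_r(M_rf)\le Ca_{2r}(f)$. The last bound follows from (2.2). ∎

For continuous $f$ we have $\operatorname{Tr}f=f|_L$. For a regular Dirichlet form, boundedness and density then show that $\operatorname{Tr}f$ is the restriction of the quasi-continuous version, as in [HK].

Estimate (2.5) gives $\operatorname{Tr}\mathcal F\subset B^\beta_{p,\infty}(L)$. Applied to ordinary cutoffs, together with Lemma 2.2, it gives $\beta\le\beta_p^*(L)$.

## 3. The extension operator

This is a Whitney-type construction, as in [JW, HK, CC]. We will also need its finite stages.

Let $r_n=8^{-n}$. Let $\{\psi_{n,v}\}$ be the partition for $Y=L$ at scale $r_n$, built from ordinary cutoffs. The sum $\chi_n=\sum_v\psi_{n,v}$ equals $1$ on $N_{r_n}$ and $0$ off $N_{4r_n}$, and $\chi_0\equiv1$. For $u\in L^p(\nu)$, let $c_{n,v}$ be the $\nu$-mean of $u$ on $B(v,r_n)$. Define
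$$S_nu=\sum_vc_{n,v}\psi_{n,v},\qquad u_0=S_0u,\qquad u_n=S_nu+(1-\chi_n)u_{n-1}.$$
Put $W_0=X$, $W_n=N_{r_n}$ for $n\ge1$, and $b_n=D_{8r_n}(u)$. Then $\sum b_n\le C\|u\|^p_{B^\beta_{p,p}}$.

We have $u_n=S_nu$ on $W_n$, and $\chi_{n+1}$ is supported in $W_n$. Therefore
$$u_{n+1}-u_n=\sum_{v,v'}(c_{n+1,v}-c_{n,v'})\psi_{n+1,v}\psi_{n,v'}.$$
The supports of the terms have bounded overlap. Each nonzero term compares means over two balls whose points are less than $8r_n$ apart. Jensen's inequality and (2.1) give
$$\Gamma_{u_n}(W_n)+\mathcal E(u_{n+1}-u_n)+r_n^{-d_w}\|u_{n+1}-u_n\|^p_{L^p(\mu)}+r_n^{-\beta p}\|u_n-u\|^p_{L^p(\nu)}\le Cb_n.\tag{3.1}$$
For $n>k$ we have $u_n=u_{k+1}$ on a neighbourhood of $W_k\setminus W_{k+1}$. By (3.1), $\Gamma_{u_n}(W_k\setminus W_{k+1})\le Cb_k$. Hence
$$\Gamma_{u_n}(W_m)\le C\sum_{k=m}^nb_k\qquad(m\le n).\tag{3.2}$$
Since $u_n-u_m$ vanishes near $X\setminus W_m$, it follows that $\mathcal E(u_n-u_m)\le C\sum_{k\ge m}b_k$.

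So for $u\in B^\beta_{p,p}(L)$ the sequence $u_n$ converges in $\mathcal F$. Call the limit $\operatorname{Ext}u$. By (3.1), (3.2) and Lemma 2.3, $\operatorname{Ext}$ is bounded and $\operatorname{Tr}\operatorname{Ext}u=u$.

For $n\ge m$ and $z\in W_m$, the value $u_n(z)$ is an average of values of $u$ on $B(z,5r_m)$. Off $W_m$ we have $u_n=u_m$. So the convergence is uniform when $u$ is continuous, and $\operatorname{Ext}$ preserves continuity.

## 4. Proofs of Theorem A and Corollary C

Lemma 2.2 gives (c)⇒(b). We prove (a)⇒(b)⇒(d)⇒(a) and (d)⇒(c).

### 4.1 (a) implies (b)

By Lemma 2.3 and the closed graph theorem, $\operatorname{Tr}:\mathcal F\to B^\beta_{p,p}(L)$ is bounded. An ordinary cutoff therefore satisfies $[\phi|_L]_\beta^p\le C(r^\tau+r^{d_f})\le Cr^{d-\beta p}$.

### 4.2 (b) implies (d)

Fix $x\in X$, $r\le1/10$ and an integer $m\ge1$. If $\mathsf d(x,L)\ge3r$, an ordinary cutoff vanishes on $N_r$ and we are done.

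Otherwise choose $y\in L$ with $\mathsf d(x,y)<3r$. By (b), the ball $B(y,10r)$ of $L$ has a cutoff $u$ with $\sum b_n\le Cr^\tau$. Among the first $m$ indices $n$ with $r_n\le r$, one has $b_n\le Cr^\tau/m$. For this $n$ we have $r_n>8^{-m}r$, and (3.1) and (3.2) give
$$\mathcal E(u_n)\le Cr^\tau,\qquad\Gamma_{u_n}(N_{r_n})\le Cr^\tau/m .$$
Within $N_{r_n}$, the function $u_n$ equals $1$ on $B(x,2r)$ and $0$ off $B(x,28r)$.

Let $\phi_1,\phi_2$ be ordinary cutoffs for $B(x,r)$ and $B(x,28r)$, and set $\phi=(u_n\vee\phi_1)\wedge\phi_2$. Then $\phi=1$ on $B(x,r)$, $\phi=0$ off $B(x,56r)$, and $\mathcal E(\phi)\le Cr^\tau$. Also $\phi=u_n$ on $N_{r_n}$. The constants do not depend on $m$, so Remark 2.1 gives (d).

### 4.3 Smoothing operators

Assume (d), and fix $\varepsilon$ with a corresponding $\delta$. In §§4.3–4.4, constants $C$ are independent of $\varepsilon$ and $\delta$.

For $r\le1/2$, build the partition for $Y=X$ at scale $r$ from cutoffs satisfying (1.1). Put
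$$P_rf=\sum_vf_{B(v,r)}\psi_v,\qquad o_v=r^\tau\omega_f(v,7r).$$
By (2.1), (2.2) and (PI),
$$\begin{gathered}\Gamma_{P_rf}(B(v,r))+r^{-d_w}\int_{B(v,r)}|f-P_rf|^p\,d\mu\le Co_v,\\ \Gamma_{P_rf}(B(v,r)\cap N_{\delta r})\le C\varepsilon o_v,\qquad o_v\le C\,\Gamma_f(B(v,7Ar)).\end{gathered}\tag{4.1}$$
These bounds do not use the measure $\nu$.

Let $A'=16A$. Call $v$ *near* if $\mathsf d(v,L)<8Ar$, and *far* otherwise. For near $v$, choose $y_v\in L$ within $8Ar$ of $v$. Then $B(v,7r)\subset B(x,A'r)$ for every $x\in B(y_v,r)$. Averaging (2.2) over such $x\in L$ and summing over $v$ gives
$$\sum_{v\text{ near}}o_v\le Ca_{A'r}(f).$$
For far $v$, the ball $B(v,7Ar)$ misses $N_r$. Only far balls $B(v,r)$ meet $X\setminus N_{A'r}$, and only near ones meet $N_{\delta r}$. So, for $t\ge A'r$,
$$\Gamma_{P_rf}(N_t\setminus N_{A'r})\le C\,\Gamma_f(N_{2t}\setminus N_r),\qquad\Gamma_{P_rf}(N_{\delta r})\le C\varepsilon a_{A'r}(f),\tag{4.2}$$
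$$\Gamma_{P_rf}(N_t)+r^{-d_w}\int_{N_t}|f-P_rf|^p\,d\mu\le C\,\Gamma_f(N_{2t}\setminus N_r)+Ca_{A'r}(f).\tag{4.3}$$

### 4.4 (d) implies (a)

We average $P_rf$ over $m$ widely separated scales. The shells not controlled by (4.2) are then disjoint, which gains a factor $m^{1-p}$.

Let $\varepsilon=m^{1-p}$, with $m$ chosen below. Take $\theta=2^{-k}$ with $A'\theta\le\delta$ and $\theta^{d_w}\le\varepsilon$. For dyadic $s$ and $1\le j\le m$, put
$$s_j=\theta^js/A',\qquad g_j=P_{s_j}f,\qquad g=\frac1m\sum_jg_j,\qquad U_j=N_{A's_j}\setminus N_{\delta s_j},$$
$$G_s=\Gamma_f(N_{2As}\setminus N_{s_m}),\qquad\bar a_s=\frac1m\sum_{j=1}^m a_{\theta^js}(f).$$
The sets $U_j$ are disjoint. By the triangle inequality and convexity,
$$\Gamma_g(U_i)\le2^{p-1}\Big(m^{-p}\Gamma_{g_i}(U_i)+\frac1m\sum_{j\ne i}\Gamma_{g_j}(U_i)\Big).$$
Off $\bigcup_i U_i$ we use $\Gamma_g\le\frac1m\sum_j\Gamma_{g_j}$. Adding these bounds and applying (4.2) and (4.3) with $t=As$ gives
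$$\Gamma_g(N_{As})\le Cm^{-p}\sum_j\Gamma_{g_j}(U_j)+\frac Cm\sum_j\Gamma_{g_j}(N_{As}\setminus U_j)\le CG_s+C\varepsilon\bar a_s .$$
By (4.3) we also have
$$s^{-d_w}\int_{N_s}|f-g|^p\,d\mu\le C\theta^{d_w}(G_s+\bar a_s).$$
Apply the first bound of (2.3) to $g$ and the second to $f-g$. This yields
$$a_s(f)\le C_1G_s+C_1m^{1-p}\,\bar a_s,$$
with $C_1$ independent of $m$. Fix $m$ so that $C_1m^{1-p}\le1/2$.

As $s$ runs over the dyadic numbers, the shells defining $G_s$ have bounded overlap. So $\sum_sG_s\le C_2\mathcal E(f)$. Each $a_s(f)$ is at most $C\mathcal E(f)$ by (2.3). Hence, for every $n_0$,
$$\sum_{n=0}^{n_0}a_{2^{-n}}(f)\le C_1C_2\,\mathcal E(f)+\frac12\sum_{n=0}^{n_0}a_{2^{-n}}(f)+Ckm\,\mathcal E(f).$$
Absorbing the middle term gives $\sum_sa_s(f)\le C_3\mathcal E(f)$. By (2.5) and Young's convolution inequality,
$$[\operatorname{Tr}f]_\beta^p\le C_4\,\mathcal E(f).$$
Together with Section 3, this proves (a) and the boundedness of the trace. It also proves density: the continuous functions $\operatorname{Tr}u_n$ converge to $u$ in $B^\beta_{p,p}(L)$.

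### 4.5 (d) implies (c)

This iteration parallels the submultiplicativity of combinatorial modulus in [BK]. Fix $x\in L$ and $r\le1/2$. Let $\theta=\delta/(AA')$ and $s_j=\theta^jr$. Let $f_0$ be an ordinary cutoff for $B(x,2r)$, and put
$$f_j=P_{s_j}f_{j-1},\qquad e_j=\Gamma_{f_j}(N_{\delta s_j}).$$
By (4.2) and (2.3), $e_j\le C\varepsilon e_{j-1}$. Fix $\varepsilon$ with $C\varepsilon\le1/2$, so that $e_j\le C2^{-j}r^\tau$.

By (2.2), $|P_sf(z)-M_sf(z)|^p\le C\omega_f(z,5s)$. With (2.3)–(2.5), this gives
$$s_{j+1}^{-\beta p}\|f_{j+1}-f_j\|^p_{L^p(\nu)}+D_{s_{j+1}}(f_j|_L)\le Ce_j.$$
So $f_j|_L$ converges in $L^p(\nu)$ to some $u$ with values in $[0,1]$, and $D_{s_{j+1}}(u)\le C2^{-j}r^\tau$.

The value $P_sf(z)$ is an average of $f$ on $B(z,5s)$, and $5\sum_{j\ge1}s_j<r$. Hence $u=1$ on $B(x,r)$ and $u=0$ off $B(x,5r)$. Define $\eta>0$ by $\theta^\eta=1/2$. Then $I_s(u)\le Cr^d(s/r)^{\beta p+\eta}$ for $s\le r$. Lemma 2.2 gives $\beta^*_p(L)\ge\beta+\eta/p$.

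This completes the proof of Theorem A. ∎

### 4.6 Proof of Corollary C

(1) This follows from $\beta_p^*(L)\ge1$.

(2) The claim for subsets is immediate. For a union $L_1\cup L_2$, take a cutoff $\phi$ for $B(x,2r)$ satisfying (1.1) for $L_1$, with parameters $\varepsilon,\delta_1$. Let $s=\delta_1r/(10A)$. Build $P_s$ from cutoffs satisfying (1.1) for $L_2$, with parameters $\varepsilon,\delta_2$. By (4.1),
$$\mathcal E(P_s\phi)\le Cr^\tau,\qquad\Gamma_{P_s\phi}\big(N_s(L_1)\cup N_{\delta_2s}(L_2)\big)\le C\varepsilon r^\tau.$$
The function $P_s\phi$ equals $1$ on $B(x,r)$ and vanishes off $B(x,5r)$. Apply Remark 2.1.

(3) By (2), it suffices to treat a whole face. Since $\beta_p^*$ is invariant under similarities, we may take $L$ to be a face of the carpet itself.

Let $l^{-1}$ be the contraction ratio. Let $\mathcal C$ be the Cantor set with base-$l$ digits $0$ and $l-1$, and let $\gamma=\log2/\log l$ be its dimension. By reflection symmetry, the carpet contains the $(d+\gamma)$-regular set $L\times\mathcal C$. Theorem A gives $\beta_p^*(L\times\mathcal C)\ge\beta+\gamma/p$.

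Use the maximum metric and take $\beta<\sigma<\beta+\gamma/p$. The ball $B((x,0),r)$ of $L\times\mathcal C$ has a cutoff $u$ with $[u]_\sigma^p\le Cr^{d+\gamma-\sigma p}$. For $\mathsf d(y,z)<s$, compare both $u(y,t)$ and $u(z,t)$ with the mean of $u$ on $B((y,t),s)$. Integrating against the natural measure on $\mathcal C$ gives
$$\int_{\mathcal C}[u(\cdot,t)]_\sigma^p\le C([u]_\sigma^p+\|u\|_p^p)\le Cr^{d+\gamma-\sigma p}.$$
Some $t<r$ therefore has $[u(\cdot,t)]_\sigma^p\le Cr^{d-\sigma p}$. So $L$ satisfies $\mathrm{Cut}(\sigma)$, and (c) holds.

(4) Let $L$ be energy-thin. By (4.1), $P_rf$ is bounded in $\mathcal F$ and tends to $f$ in $L^p(\mu)$ as $r\to0$. By reflexivity it converges weakly in $\mathcal F$. Also $\Gamma_{P_rf}(L)\le C\varepsilon\mathcal E(f)$. Continuous seminorms are weakly lower semicontinuous, so $\Gamma_f(L)\le C\varepsilon\mathcal E(f)$ for every $\varepsilon>0$. ∎

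## 5. A doubling estimate on planar carpets

This section is purely discrete. Distances in the plane are measured in the maximum norm.

### 5.1 Carpets and potentials

Divide $[0,1]^2$ into $l^2$ equal closed squares, where $l\ge3$. Retain a proper subfamily whose union is connected, is invariant under the symmetries of the square, and contains its boundary. Require also that no $2\times2$ block has exactly two retained squares placed diagonally. Iterating gives a *planar generalized Sierpiński carpet*.

Extend the construction $\mathbb Z^2$-periodically. An *$n$-square* is a closed grid square of side $l^{-n}$, and an *$n$-cell* is a retained one. Let $H_n$ be the union of the $n$-cells. Induction on $n$ gives the following, for $n\ge k$.

* **(G1)** Every $n$-square inside a $k$-cell $Q$ that meets $\partial Q$ is a cell.
* **(G2)** No $2\times2$ block of $n$-squares has exactly two cells placed diagonally.
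* **(G3)** The $n$-cells inside a $k$-cell are connected through common sides.

For (G2), note that in a block centred on a line of the previous grid, a square is a cell exactly when its parent is.

Let $G_n$ be the plane graph formed by the corners and sides of the $n$-cells. It is connected, its faces are bounded, and $G_k\subset G_n$ as subsets of the plane. Let $w(e)\in\{1,2\}$ be the number of $n$-cells having $e$ as a side. For a function $u$ on the vertices, let $|\nabla u|(e)$ be its absolute increment along $e$. For a union $\Omega$ of cells of level at most $n$, put
$$\mathsf E_n(u;\Omega)=\sum_{n\text{-cells }R\subset\Omega}\ \sum_{e\text{ side of }R}|\nabla u|(e)^p .$$
Then $\mathsf E_n(u;\Omega)\le\sum_{e\subset\Omega}w|\nabla u|^p\le2\mathsf E_n(u;\Omega)$.

Let $h_n$ minimize $\mathsf E_n(\cdot\,;[0,1]^2)$ among functions equal to $0$ on the left side and $1$ on the right side. Let $c_n>0$ be the minimum. The minimizer is unique and takes values in $[0,1]$. By uniqueness,
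$$h_n(x,1-y)=h_n(x,y),\qquad h_n(1-x,y)=1-h_n(x,y).$$
So it extends to $G_n$ by $h_n(x+i,y+i')=h_n(x,y)+i$ for $i,i'\in\mathbb Z$.

The *current* along an oriented edge $e=(v,v')$ is
$$J(e)=w(e)\,|\nabla h_n|(e)^{p-1}\operatorname{sgn}\big(h_n(v')-h_n(v)\big).$$
Splitting $w$ among the cells writes $J$ as a sum of contributions from the unit squares. By the Euler–Lagrange equation, each contribution is divergence-free away from the left and right sides of its square. Its total flux is $c_n$, by summation by parts. By antisymmetry, the flux entering at $(0,y)$ equals the flux leaving at $(1,y)$.

Hence $J$ is divergence-free on $G_n$. Likewise, the contributions of consecutive unit squares in a row add up to a flow of strength $c_n$ between the two ends. Gluing by symmetry in this way goes back to Barlow and Bass [BB].

For a $k$-cell $Q$, let $Q^*$ be the union of the $k$-cells meeting $Q$. Put $j=40$.

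**Proposition 5.1.** *There is $C$, depending only on $l$ and $p$, such that*
$$\mathsf E_n(h_n;R^*)\le C\,\mathsf E_n(h_n;Q^*)$$
*whenever $Q$ and $R$ are intersecting $k$-cells and $n\ge k+j$.*

The proof combines the rectangle tiling of Brooks, Smith, Stone and Tutte [BSST] with the length–area method from quasiconformal mapping theory.

### 5.2 The tiling

Write $h=h_n$. Since $J$ is divergence-free, there is a function $g$ on the faces of $G_n$ with
$$g(\text{face left of }e)-g(\text{face right of }e)=J(e).$$
The *tile* $T_e\subset\mathbb R^2$ of an edge is the product of two closed intervals. The first lies between the values of $h$ at its endpoints. The second lies between the values of $g$ on its two faces. The tile has width $|\nabla h|$, height $w|\nabla h|^{p-1}$ and area $w|\nabla h|^p$.

If $f$ is a face at a vertex $v$, the point $(h(v),g(f))$ belongs to the tiles of the edges at $v$ that border $f$. This gives:

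**(T)** If $Z$ is a connected subgraph, the tiles of the edges with an endpoint in $Z$ have connected union.

Call $t$ *generic* if it is not a value of $h$, and $s$ *generic* if it is not a value of $g$. Only countably many values are excluded.

**Lemma 5.2.** *The tiles cover the plane and have disjoint interiors.*

*For generic $s$, the edges whose tiles meet $\mathbb R\times\{s\}$ form a single bi-infinite path $\gamma_s$, along which $h$ strictly increases.*

*For generic $t$, the edges whose tiles meet $\{t\}\times\mathbb R$ are those crossed by a single bi-infinite path of faces, along which $g$ strictly increases.*

*Proof.* Fix a generic $s$ and orient the edges in question so that $h$ increases. Around each vertex the sign changes of $g-s$ alternate, so in-degree equals out-degree. The edges therefore split into edge-disjoint bi-infinite directed paths. By periodicity, the nonzero increments of $h$ are bounded below. So $h$ runs from $-\infty$ to $\infty$ on each path. For every generic $t$, the number of paths thus equals the number $N(t,s)$ of tiles containing $(t,s)$.

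Around each face, $h$ crosses a generic level $t$ upward as often as downward. The same argument in the dual graph shows that $N(t,s)$ is the number of dual paths at level $t$. Hence $N$ is constant on generic pairs.

Translation by $(1,0)$ adds $1$ to $h$ and a constant to $g$. Translation by $(0,1)$ fixes $h$ and adds the flux $c_n$ to $g$. So the tiles are periodic under a lattice of covolume $c_n$. Their total area per period is also $c_n$. Thus $N=1$. ∎

### 5.3 Proof of Proposition 5.1

Put $r=l^{-k}$, $r'=l^{-k-j}$ and $c=c_{n-k-j}$. Let $\Omega_0=Q$, and let $\Omega_{i+1}$ be the union of the $k$-cells meeting $\Omega_i$. Every $k$-cell at distance less than $r$ from $\Omega_i$ lies in $\Omega_{i+1}$.

Take any $a>0$ with $\mathsf E_n(h;\Omega_1)\le ca^p$. Since $Q^*=\Omega_1$ and $R^*\subset\Omega_2$, it suffices to prove
$$\mathsf E_n(h;\Omega_2)\le Cca^p.\tag{5.1}$$
We will show that all nondegenerate tiles of edges in $\Omega_2$ lie in one rectangle of area at most $Cca^p$.

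**Step 1: a weight.** For vertices $z=(z_1,z_2)$ of $G_n$, put
$$X_1(z)=h_{n-k-j}(z_1/r',z_2/r'),\qquad X_2(z)=X_1(z_2,z_1).$$
Then $|X_i(z)-z_i/r'|\le1$. Let $\alpha=|\nabla X_1|+|\nabla X_2|$ on edges in $\Omega_4$, and $\alpha=0$ on other edges. There are boundedly many $(k+j)$-cells in $\Omega_4$, so
$$\sum_ew\alpha^p\le Cc.\tag{5.2}$$

A *strip* is a rectangle in $\Omega_4$ made of consecutive $(k+j)$-cells in one row or one column. Its *ends* are its left and right sides for a row, and its bottom and top sides for a column. We use two properties of $\alpha$.

* **(P)** A graph path in $\Omega_4$ of $\alpha$-length at most $1$ has diameter at most $3r'$.
* **(S)** If a set of edges $\Sigma$ contains an edge of every graph path in a strip joining its ends, then $\sum_\Sigma w\alpha^{p-1}\ge c$.

Property (P) follows from $|X_i(z)-z_i/r'|\le1$. For (S), the glued currents of $X_1$ or $X_2$ form a flow of strength $c$ along the strip. This flow is bounded on each edge by $w\alpha^{p-1}$.

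**Step 2: a crossing of $Q$ with small image.** Consider the strip formed by the bottom row of $(k+j)$-cells in $Q$. Let $P$ be a path in it that joins its ends and has least $|\nabla h|$-length. Call this length $D$.

For each $0<t<D$, apply (S) to the edges on which the $|\nabla h|$-distance from the left end crosses the value $t$. Integrating in $t$ and using Hölder's inequality and (5.2),
$$Dc\le\sum_{e\subset Q}w\alpha^{p-1}|\nabla h|\le Cca .$$
So $h$ oscillates by at most $Ca$ on $P$.

By (T), the $g$-intervals of the edges with an endpoint on $P$ form an interval $I$. For generic $s\in I$, the path $\gamma_s$ passes through $Q$ and goes to infinity. By (P), its edges in $\Omega_1$ have total $\alpha$-length greater than $1$. Integrating in $s$,
$$|I|\le\sum_{e\subset\Omega_1}\alpha\,w|\nabla h|^{p-1}\le Cca^{p-1}.$$

So there are a point $(t_0,s_0)$ and a constant $C_1$ with the following property. Define
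$$\Pi(u)=[t_0-u,\,t_0+u]\times[s_0-cu^{p-1},\,s_0+cu^{p-1}].$$
Then
$$(h(v),g(f))\in\Pi(C_1a)\quad\text{for every vertex $v\in P$ and every face $f$ at $v$.}\tag{5.3}$$

**Step 3: a rectangle with short boundary.** On the interior of each nondegenerate tile $T_e$, put $\varrho=\alpha(e)/|\nabla h|(e)$. By (5.2), $\iint\varrho^p\le Cc$. Set
$$F(u)=\int_{\text{horizontal sides of }\Pi(u)}\varrho\,dt+\frac1c\int_{\text{vertical sides of }\Pi(u)}\varrho^{p-1}\,ds.$$
Let $M$ be a large integer. For some $u_0=2^iC_1a$ with $0\le i<M$, the annulus $\mathcal A=\Pi(2u_0)\setminus\Pi(u_0)$ satisfies $\iint_{\mathcal A}\varrho^p\le Cc/M$. Its area is at most $Ccu_0^p$. By Fubini's theorem and Hölder's inequality,
$$\frac1{u_0}\int_{u_0}^{2u_0}F(u)\,du\le\frac C{cu_0^{p-1}}\iint_{\mathcal A}\varrho+\frac1{cu_0}\iint_{\mathcal A}\varrho^{p-1}\le C\big(M^{-1/p}+M^{-(p-1)/p}\big).$$
Fix $M$ so that the right side is less than $1$. We obtain $u\in[C_1a,2^MC_1a]$ such that $F(u)<1$ and the four sides of $\Pi=\Pi(u)$ lie at generic levels.

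By Lemma 5.2, the edges whose tiles meet a given side of $\Pi$ form a consecutive sequence $e_0,\dots,e_q$ of a primal or dual path. The side crosses the tiles of $e_1,\dots,e_{q-1}$ completely. So $F(u)<1$ gives
$$\sum_{i=1}^{q-1}\alpha(e_i)<1\ \ \text{(horizontal side)},\qquad\sum_{i=1}^{q-1}(w\alpha^{p-1})(e_i)<c\ \ \text{(vertical side)}.\tag{5.4}$$
*Mark* the first two and the last two edges of each sequence. At most $16$ edges are marked.

**Step 4: localization.** *If $e$ has an endpoint in $\Omega_3$ and $T_e$ meets $\partial\Pi$, then $e$ is within distance $4r'$ of a marked edge.*

We may assume $e=e_i$ with $2\le i\le q-2$.

For a horizontal side, follow the path from the given endpoint of $e_i$ back to $e_1$. By (5.4) and (P), it cannot move farther than $3r'$ from its starting point. This proves the claim in that case.

For a vertical side, let $f_m$ be the face between $e_{m-1}$ and $e_m$. These faces are distinct, because $g$ strictly increases along them. Every face of $G_n$ either lies in a $(k+j)$-cell or is a component of $\mathbb R^2\setminus H_{k+j}$. Call a face of the second kind a *hole*.

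Take the maximal interval $[i_-,i_+]\subset[1,q-1]$ containing $i$ such that none of $f_{i_-+1},\dots,f_{i_+}$ is a hole. Join the midpoints of $e_{i_-},\dots,e_{i_+}$ through these faces. This gives a curve $\lambda\subset H_{k+j}$ that meets $G_n$ only at those midpoints. Let $z$ be the midpoint of $e_i$.

No subarc of $\lambda$ in the closed ball $\overline B(z,2r')$ crosses the full width of a column or row of the grid of mesh $r'$. To see this, suppose one crosses a column, and take a minimal such subarc. It lies in a vertical strip and joins the left and right sides of that strip. By planarity it meets every graph path in the strip from bottom to top. Each such path then contains one of $e_1,\dots,e_{q-1}$. This contradicts (S) and (5.4). Rows are treated in the same way.

It follows that $\lambda\subset B(z,2r')$, and that $\lambda$ crosses no column or row.

Suppose $i_->1$ and $i_+<q-1$. Then the ends of $\lambda$ lie on two $(k+j)$-squares that are not cells, whose interiors lie in the distinct holes $f_{i_-}$ and $f_{i_++1}$. By (G2), intersecting non-cells have their interiors in the same hole. So the two squares are disjoint, and a full column or row separates them. The curve $\lambda$ must cross it, which is a contradiction.

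Hence $i_-=1$ or $i_+=q-1$. So $z$ is within $2r'$ of a marked edge, and the claim follows.

**Step 5: a network that avoids the marked edges.** Let $1\le i\le33$. In each $k$-cell of $\Omega_3$, draw the horizontal segment across the cell at distance $l^{-i}r$ from its bottom side. Draw also the vertical segment at distance $l^{-i}r$ from its left side. Let $Z_i$ be the union of these segments. It has three properties.

* $Z_i$ is a connected subgraph of $G_n$. The segments lie in $G_n$ by (G1), and the cells of $\Omega_3$ are connected through common sides by (G2).
* $Z_i$ meets $P$, because $P$ crosses $Q$ from left to right.
* Every graph path from $\Omega_2$ to infinity meets $Z_i$. Indeed, translate its starting cell to $[0,r]^2$. The path hits the boundary of $[-r+l^{-i}r,\ r+l^{-i}r]^2$ at a point of a neighbouring cell, and that point lies in $Z_i$.

Suppose an edge with an endpoint in $Z_i$ is within $4r'$ of a given marked edge. Then one coordinate of the marked edge's midpoint is within $6r'$ of $r(\mathbb Z+l^{-i})$. Since $j=40$, each coordinate allows at most one $i$. The marked edges therefore exclude at most $32$ indices. Fix an index $i$ that is not excluded.

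By Step 4, the tiles of the edges with an endpoint in $Z_i$ miss $\partial\Pi$. Their union is connected by (T), and it meets $\Pi$ by (5.3). So all these tiles lie in $\Pi$.

**Step 6: conclusion.** Let $e\subset\Omega_2$ have a nondegenerate tile, and let $s$ be a generic point of its $g$-interval. Follow $\gamma_s$ backward from the tail of $e$ and forward from its head, until it reaches vertices $v_-,v_+\in Z_i$.

Since $\gamma_s$ has an edge with an endpoint in $Z_i$, we get $|s-s_0|\le cu^{p-1}$. The $h$-interval of $e$ lies in $[h(v_-),h(v_+)]\subset[t_0-u,t_0+u]$. Hence $T_e\subset\Pi$. The tiles have disjoint interiors, so
$$\mathsf E_n(h;\Omega_2)\le\operatorname{area}(\Pi)=4cu^p\le Cca^p.$$
This is (5.1). ∎

## 6. Proof of Theorem B

### Regular sets are porous

Let $L$ be $d$-regular with $d<d_f$. For small $\kappa$, the ball $B(x,r/2)$ contains at least $C^{-1}\kappa^{-d_f}$ points that are $4\kappa r$-separated. If each were within $\kappa r$ of $L$, then
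$$Cr^d\ge\nu(B(x,r))\ge C^{-1}\kappa^{d-d_f}r^d,$$
which is impossible for small $\kappa$. So $L$ is porous. By Theorem A, it remains to show that a closed porous set $L$ is energy-thin.

### Carpets

From now on we consider only cells in $[0,1]^2$.

**An upper bound for $c_m$.** A maximum of finitely many ordinary cutoffs gives $f\in\mathcal F$ with $f=0$ on $\{x_1<1/4\}$ and $f=1$ on $\{x_1>3/4\}$. For $m\ge2$, the function $z\mapsto f_{B(z,l^{-m})}$ on the vertices of $G_m$ is admissible in the definition of $c_m$. By (2.2) and (PI),
$$c_m\le Cl^{m\tau}.\tag{6.1}$$

**Subcells away from $L$.** Let $\mathcal L_q$ be the union of the $q$-cells at distance less than $l^{-q}$ from $L$. These sets decrease with $q$. Choose an integer $b$ with $3l^{-b}<\kappa/l$.

Let $Q$ be a $q$-cell. The inner corner of a corner subcell of $Q$ belongs to the carpet and has distance $l^{-q-1}$ from $\partial Q$. By porosity, $\operatorname{int}Q$ contains a ball $B(y,\kappa l^{-q-1})$ of the carpet that misses $L$. Let $R$ be a $(q+b)$-cell containing $y$. Then $R^*\subset Q$, and no cell of $R^*$ belongs to $\mathcal L_{q+b}$.

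**Decay of discrete energy near $L$.** Fix $k\ge0$ and $M\ge1$. Put $m=Mb+j$ and $n=k+m$, and define
$$Y_1(z)=h_m(l^kz_1,l^kz_2),\qquad Y_2(z)=Y_1(z_2,z_1),\qquad\mathsf m(\Omega)=\mathsf E_n(Y_1;\Omega)+\mathsf E_n(Y_2;\Omega).$$
Every $k$-cell has $\mathsf m$-mass $2c_m$.

Let $k\le q\le n-j-b$, and take $Q$ and $R$ as above. By (G3), every $(q+b)$-cell in $Q$ is joined to $R$ by a chain of at most $l^{2b}$ cells. Apply Proposition 5.1, rescaled, along these chains. This gives $\mathsf m(R^*)\ge\kappa_0\mathsf m(Q)$, where $\kappa_0\in(0,1)$ is independent of $k$, $q$ and $M$. Iterating over $q=k,k+b,\dots,k+(M-1)b$, we find that
$$\text{in each $k$-cell, the cells of $\mathcal L_{n-j}$ have total $\mathsf m$-mass at most }2c_m(1-\kappa_0)^M.\tag{6.2}$$

**The cutoff.** For $x\in X$, define on the vertices of $G_n$
$$\Phi(z)=1\wedge\Big(5-\max_{i=1,2}|Y_i(z)-l^kx_i|\Big)^+.$$
We have $|Y_i(z)-l^kz_i|\le1$. So $\Phi=1$ within distance $3l^{-k}$ of $x$, and $\Phi=0$ beyond distance $6l^{-k}$. In particular, $\Phi$ vanishes outside boundedly many $k$-cells. Also $|\nabla\Phi|\le|\nabla Y_1|+|\nabla Y_2|$.

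Take the partition $\{\psi_v\}$ of $X$ at scale $l^{-n}/10$, built from ordinary cutoffs. For each $v$, choose an $n$-cell $R_v\ni v$ and a corner $z_v$ of $R_v$. Put
$$\phi=\sum_v\Phi(z_v)\psi_v .$$
Then $0\le\phi\le1$, $\phi=1$ on $B(x,l^{-k})$, and $\phi=0$ off $B(x,8l^{-k})$.

If $v$ and $v'$ occur together in (2.1), then $R_v$ and $R_{v'}$ share a corner. Hence
$$|\Phi(z_v)-\Phi(z_{v'})|^p\le C\,\mathsf E_n(\Phi;R_v\cup R_{v'}).$$
Each $n$-cell is used boundedly often. In the estimate of $\Gamma_\phi(N_{l^{-n}})$, only $n$-cells within $2l^{-n}$ of $L$ occur, and these lie in $\mathcal L_{n-j}$. By (2.1), (6.1) and (6.2),
$$\mathcal E(\phi)\le Cl^{-n\tau}c_m\le Cl^{-k\tau},\qquad\Gamma_\phi(N_{l^{-m}l^{-k}})\le C(1-\kappa_0)^Ml^{-k\tau}.$$
The constants do not depend on $x$, $k$ or $M$. Taking $M$ large and using Remark 2.1, we conclude that $L$ is energy-thin.

### Gaskets

On the $N$-dimensional gasket, the harmonic function with boundary values $t_0,\dots,t_N$ takes the value
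$$\frac{t_i+t_{i'}+\sum_mt_m}{N+3}$$
at the midpoint of the vertices $i$ and $i'$. Suppose it vanishes on the $i$-th cell. Then $t_i=0$ and $t_{i'}=-\sum_m t_m$ for all $i'\ne i$, which forces all $t_m=0$.

So a nonconstant harmonic function is nonconstant on every first-level cell. The space of harmonic functions is finite-dimensional. Hence each such cell carries at least a fixed fraction of the energy.

Let $\phi$ be harmonic on every $k$-cell, equal to $1$ at the vertices of the $k$-cells meeting $B(x,2^{-k})$, and equal to $0$ at the other level-$k$ vertices. Then $\mathcal E(\phi)\le C2^{-k\tau}$, and $\phi$ is a cutoff in the relaxed sense of Remark 2.1.

Define $\mathcal L_q$ as before, with $l=2$. By porosity there is $b$ such that every $q$-cell contains a $(q+b)$-cell not belonging to $\mathcal L_{q+b}$. For $q\ge k$, that subcell carries a fixed fraction $\kappa_0$ of the energy of $\phi$ in the $q$-cell. Iterating gives
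$$\Gamma_\phi(N_{2^{-k-Mb}})\le C(1-\kappa_0)^M2^{-k\tau}.$$
By Remark 2.1, $L$ is energy-thin. This completes the proof of Theorem B. ∎

## References

[BB] M. T. Barlow, R. F. Bass, On the resistance of the Sierpiński carpet, *Proc. Roy. Soc. London A* 431 (1990).

[BK] M. Bourdon, B. Kleiner, Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups, *Groups Geom. Dyn.* 7 (2013).

[BSST] R. L. Brooks, C. A. B. Smith, A. H. Stone, W. T. Tutte, The dissection of rectangles into squares, *Duke Math. J.* 7 (1940).

[CC] S. Cao, Z.-Q. Chen, Boundary trace theorems for symmetric reflected diffusions, arXiv:2410.19201.

[CQ] S. Cao, H. Qiu, Uniqueness and convergence of resistance forms on unconstrained Sierpinski carpets, arXiv:2403.17311.

[GHL] A. Grigor'yan, J. Hu, K.-S. Lau, Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces, *J. Math. Soc. Japan* 67 (2015).

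[HK] M. Hino, T. Kumagai, A trace theorem for Dirichlet forms on fractals, *J. Funct. Anal.* 238 (2006); arXiv:math/0510553.

[J] A. Jonsson, A trace theorem for the Dirichlet form on the Sierpinski gasket, *Math. Z.* 250 (2005).

[JW] A. Jonsson, H. Wallin, *Function spaces on subsets of $\mathbb R^n$*, Harwood, 1984.

[KM] N. Kajino, M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains, arXiv:2312.08546.

[MS] M. Murugan, R. Shimizu, First-order Sobolev spaces, self-similar energies and energy measures on the Sierpiński carpet, arXiv:2308.06232.

[Mu] M. Murugan, Poincaré inequalities on generalized Sierpiński carpets, arXiv:2612.16067.

[SS] E. Saksman, T. Soto, Traces of Besov, Triebel–Lizorkin and Sobolev spaces on metric spaces, *Anal. Geom. Metr. Spaces* 5 (2017).
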